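# Divergence law of the localization length for a strip of finite-range impurities in the lowest Landau level

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an electron in the lowest Landau level of the plane, scattered by finitely many rows of Gaussian impurities on a dilute square lattice. The amplitudes are random and of one sign. For this geometry a power law $\xi\sim\epsilon^{-2/3}$ has been proposed, where $\epsilon$ is the distance to the Landau level. With no approximation to the projected Hamiltonian, we prove that $\xi\simeq C_M\ln(1/\epsilon)\exp\big(A\sqrt{\ln(1/\epsilon)}\big)$, and we determine both constants. The spectrum near the Landau level is pure point, and $\xi$ is the decay length of its eigenfunctions. We also obtain the integrated density of states.

---

The plateau transitions of the quantum Hall effect are attributed to a localization length $\xi$ that diverges at isolated energies. For dense disorder the divergence is believed to be a power law. Size-scaling experiments give an exponent $\nu\simeq2.3$ [1], network-model numerics give $\nu\simeq2.6$ [2], and a percolation argument with tunneling gives $7/3$ [3]. Rigorous work establishes localization away from the Landau levels [4] and a delocalized energy in each band [5], but not the form of the divergence.

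The dilute regime, in which the impurity spacing exceeds the magnetic length, was considered by Hilke [6]. He placed a strip of short-ranged impurities in an infinite plane and approximated the problem by a nearest-neighbor chain. The band-edge formula of Derrida and Gardner [7] then gave $\nu=2/3$ and a density of states $\epsilon^{-1/3}$. Dorlas, Macris and Pulé [8] later proved that for a lattice of $\delta$-impurities in a strong field $\xi$ does not diverge at all; see also [9]. Their method uses the rank-one form of a $\delta$-impurity, which leaves the Landau level infinitely degenerate. A finite range lifts this degeneracy, and to our knowledge the behavior of $\xi$ in that case has remained open.

In this letter we determine it in the geometry of [6], for any number of rows. The states near the Landau level form two counter-propagating channels, which recede from the strip as $\epsilon\to0$. Exponentially weak backscattering between separated channels is familiar [10], as is the role of complex turning points in above-barrier reflection [11]. Here the impurities both create the channels and couple them, so the disorder is not weak. We solve each channel by a Wiener–Hopf factorization and express the backscattering through the complex zeros of the potential. We then apply the expansion of Pastur and Figotin [12], with all errors controlled.

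We set the magnetic length to one and use the Landau functions $\Psi_p\propto e^{ipx}e^{-(y-p)^2/2}$. The state $\int\hat\psi(p)\Psi_p\,dp$ is represented by $\psi\in L^2(\mathbb R)$, on which $X$ and $P=-i\partial_x$ act. Thus $X$ and $P$ are the guiding-center coordinates along and across the strip.

The impurities sit at $(nd,y_j)$, with $n\in\mathbb Z$, $y_j=(j-\frac{M+1}2)d$ and $1\le j\le M$. Each has the potential $V_{nj}\,e^{-[(x-nd)^2+(y-y_j)^2]/2s^2}$, with $s>0$. Gaussian integration gives the projected Hamiltonian, measured from the Landau level:
$$H=\sum_{j=1}^M D(P-y_j)\,W_j(X)\,D(P-y_j),\qquad W_j(x)=\sum_nV_{nj}\,w(x-nd).\tag1$$
Here $D(p)=e^{-\beta p^2/2}$ and $w(x)=s^2\sqrt{2\beta}\,\sigma^{-1}e^{-x^2/2\sigma^2}$, with $\beta=1/(1+2s^2)$ and $\sigma^2=s^2(1+\beta)$.

The $V_{nj}$ are independent, with a common $C^\infty$ density supported in $[V_{\min},V_{\max}]\subset(0,\infty)$. Attractive impurities are covered by $H\to-H$. Dilute means $d\ge d_0(s,V_{\max}/V_{\min})$, with $d_0$ specified below. For an energy $\epsilon>0$ we put
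$$k=\sqrt{\ln(1/\epsilon)/\beta},\quad \kappa=2\beta k,\quad K=k+y_M,\quad \delta=\pi\sigma^2/d,\quad \eta=e^{-2\delta K}.\tag2$$
The size of a function near the point $a$ is measured by $\|\psi\|_a=\|e^{-|x-a|/\kappa}\psi\|_{L^2}$.

We shall prove the following three statements for $0<\epsilon<\epsilon_0$, with some $\epsilon_0>0$.

(i) The solutions of $H\psi=\epsilon\psi$ with $\|\psi\|_0<\infty$ form a two-dimensional space. Almost surely, $|a|^{-1}\ln\|\psi\|_a$ tends to $+1/\xi$ or $-1/\xi$ at each end of the strip, for every nonzero solution. As $\epsilon\to0$,
$$\xi(\epsilon)=C_M\,\ln(1/\epsilon)\,\exp\Big(A\sqrt{\ln(1/\epsilon)}\Big)\,[1+o(1)],\tag3$$
$$A=\frac{8\pi s^2(1+s^2)}{d\sqrt{1+2s^2}},\qquad C_M=\frac{8\beta d}{\Gamma}\,e^{2\pi\sigma^2(M-1)},\tag4$$
where $0<\Gamma<\infty$ is given by (13).

(ii) Almost surely the spectrum in $(0,\epsilon_0)$ is pure point. An eigenfunction of energy $\epsilon$ decays at both ends at the rate $1/\xi(\epsilon)$.

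(iii) The number of states per unit length above $\epsilon$ is
$$\mathcal N(\epsilon)=\frac1\pi\sqrt{\frac{\ln(1/\epsilon)}\beta}+\frac{(M-1)d}{2\pi}+O(1/k).\tag5$$

Throughout, the constants $c,C$ are independent of $\epsilon$ and of the configuration. The symbol $O^*(\cdot)$ denotes a bound up to a fixed power of $k$, and $\langle\cdot\rangle$ denotes the disorder average.

We begin with the zeros of one row $W$, by an argument that goes back to Hutchinson [13]. Put $\lambda=d^2/2\sigma^2$ and $\omega=-e^{(z-nd-d/2)d/\sigma^2}$. Then $W(z)=0$ reads
$$V_n-V_{n+1}\omega+\sum_{l\ne0,1}V_{n+l}\,e^{-\lambda l(l-1)}(-\omega)^l=0.\tag6$$
For large $\lambda$ the first term dominates on $|\omega|=e^{-\lambda}$ and the second on $|\omega|=e^{\lambda}$. By Rouché's theorem there is exactly one root between these circles. It is real and equals $V_n/V_{n+1}+O(e^{-2\lambda})$, and the same error bound holds for its derivatives with respect to the logarithms of the amplitudes.

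The zeros of $W$ are therefore simple and lie at $x_n+i(2l+1)\delta$, $l\in\mathbb Z$, where $x_n=(n+\frac12)d+(\sigma^2/d)\ln\omega$. Moreover,
$$|\partial(x_n-x_m)/\partial V_n|\ge c\qquad(m>n).\tag7$$
We choose $d_0$ so that this holds and $\beta d\ge4\delta$. By compactness, $|W(z)|\ge c\min\{1,\mathrm{dist}(z,\text{zeros})\}$ for $|\mathrm{Im}\,z|\le3\delta$. We write $z_n=x_n+i\delta$ for the zeros of the top row $W_M$, and $z'_n=x'_n+i\delta$ for those of the bottom row $W_1$.

Next we combine the rows. With $\Lambda^2=\sum_jD(p-y_j)^2$ and $\mu_j=D(p-y_j)/\Lambda$,
$$H=\Lambda\mathcal W\Lambda,\qquad \mathcal W=\sum_j\mu_j(P)W_j(X)\mu_j(P),\qquad c\le\mathcal W\le C.\tag8$$
Recall that $e^{\tau P}f(x)=f(x-i\tau)$ and $e^{tX}\mu(P)e^{-tX}=\mu(P+it)$. As $p\to+\infty$, the functions $1-\mu_M$ and $\mu_j$ ($j<M$) are $O(e^{-\beta dp})$, and symmetrically at $-\infty$. So with $\Delta_j=\mathcal W-W_j$, the operators $e^{\tau P}\Delta_M$ and $\Delta_1e^{-\tau P}$ are bounded for $0\le\tau\le4\delta$.

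Let $q=(1+e^{-4\delta P})^{-1}$. Two applications of the resolvent identity give
$$\mathcal W^{-1}=W_M^{-1}q+(1-q)W_1^{-1}+W_M^{-1}ZW_1^{-1},\tag9$$
$$Z=(1-q)\mathcal Wq-q\mathcal W(1-q)-(1-q)\Delta_1-\Delta_Mq+\Delta_M\mathcal W^{-1}\Delta_1.\tag{10}$$
Term by term, $e^{\tau P}Ze^{-\tau'P}$ is bounded for all $\tau,\tau'\in[0,3\delta]$. For the second term, insert $e^{3\delta P}\mathcal We^{-3\delta P}$. Hence $Y=1+\mathcal W^{-1}$ satisfies
$$\|e^{\tau P}Ye^{-\tau P}\|\le C(\delta-\tau)^{-2},\qquad0\le\tau<\delta.\tag{11}$$

All these bounds survive conjugation by $e^{tX}$ for $|t|$ below a fixed constant, since this changes $\mathcal W$ by $O(t)$. The kernel $Z(z,z')$ is thus analytic for $-3\delta<\mathrm{Im}\,z,\mathrm{Im}\,z'<0$ and decays exponentially in $|\mathrm{Re}(z-z')|$. We define
$$r_{nm}=\frac{4\pi^2\,Z(\bar z_n,\bar z'_m)}{W_M'(\bar z_n)\,W_1'(\bar z'_m)}=O(e^{-c|n-m|}),\tag{12}$$
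$$\Gamma=\Big\langle\sum_n\Omega_M(z_n)\,\Omega_1(z'_0)\,|r_{n0}|^2\Big\rangle,\tag{13}$$
where $\ln\Omega_j$ is the Poisson integral of $\ln W_j$ in the upper half-plane. For a single row, $Z=[W,q]$. Then $r_{nm}$ is diagonal, and $\Gamma=4\pi^2\langle|\Omega(z_0)/W'(z_0)|^2\rangle$.

For several rows we must show that $\Gamma>0$. We use a functional equation of the kind known for quantum theta functions [14]. Every row obeys $W_j(x-2i\delta)=e^{2\delta^2/\sigma^2}e^{2\pi ix/d}W_j(x)$. Also $\mu_j(p\pm\pi/d)=e^{\pm\pi\beta y_j/d}\,m_\pm(p)\mu_j(p)$, where $m_\pm$ do not depend on $j$ and are bounded above and below. Therefore
$$e^{2\delta P}\mathcal We^{-2\delta P}=e^{2\delta^2/\sigma^2}\,e^{i\pi X/d}\,m_+\mathcal W\,m_-\,e^{i\pi X/d},\tag{14}$$
which is invertible.

Let $\hat f(p)=e^{-ip\bar z'_0}$, so that $f$ is the delta function at the complex point $\bar z'_0$. It belongs to $L^2+e^{-2\delta P}L^2$ and satisfies $W_1f=0$. By (9),
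$$\mathcal W\,[\,1-q+W_M^{-1}Z\,]=(1-\mathcal WW_M^{-1}q)\,W_1 ,$$
and this identity extends by continuity to that space. So $u=(1-q)f+W_M^{-1}Zf$ solves $\mathcal Wu=0$. It is nonzero, because its second term lies in $L^2$ and its first does not.

Suppose all $r_{n0}$ vanished. Then $Zf=Z(\cdot,\bar z'_0)$ would cancel every zero of $W_M$ in the strip $-2\delta\le\mathrm{Im}\,z\le0$. This would give $e^{2\delta P}u\in L^2$, contradicting (14). Hence in every configuration some $r_{n0}$ is nonzero, and $\Gamma>0$.

We now turn to the Schrödinger equation. The substitution $u=(1+\mathcal W)\Lambda\psi$, with inverse $\psi=\Lambda\theta u/\epsilon$, turns $H\psi=\epsilon\psi$ into
$$Lu=0,\qquad L=Y^{-1}-\theta(P),\qquad\theta=\epsilon/(\epsilon+\Lambda^2).\tag{15}$$
The function $\theta$ rises from $0$ to $1$ at $p=\pm K$, over a width $1/\kappa$. These two steps are the two channels.

Some elementary facts about weighted spaces will be needed. Call an operator $T$ *local* if it is bounded on $e^{tx}L^2$ for $|t|\le2/\kappa$. Operator estimates below refer to the largest of these norms. Call $T$ *regular* if it also has a uniformly bounded inverse $T^>$ on these spaces for $1/2\kappa\le t\le2/\kappa$, and another, $T^<$, for the opposite sign of $t$. Let $\chi_a(x)=\frac12[1+\mathrm{erf}(x-a)]$. Splitting functions at $a$ shows the following.

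(a) A local operator is bounded in $\|\cdot\|_a$. The commutator $[T,\chi_a]=(1-\chi_a)T\chi_a-\chi_aT(1-\chi_a)$ is a bounded form in this norm. In particular $\psi$ and $u$ have the same growth rates.

(b) A regular operator has the right inverse $T^>1_{x>a}+T^<1_{x<a}$, bounded in $\|\cdot\|_a$. By Neumann series, a small local perturbation of $T$ is regular and has a kernel of the same dimension. Kernels are taken among functions of finite $\|\cdot\|_a$.

(c) If $T$ is regular and $Tu=0$, then
$$u=(T^>-T^<)[T,\chi_a]u,\tag{16}$$
as one sees by applying $T^>T$ to $\chi_au$ and $T^<T$ to $(1-\chi_a)u$. So the kernel is the range of $T^>-T^<$, and its elements grow no faster than $e^{|x-a|/2\kappa}\|u\|_a$ in the $L^2$ sense.

We split $\theta=\theta_++\theta_-$, with $\theta_\pm=\theta/(1+e^{\mp\kappa p})$, and set $L_\pm=Y^{-1}-\theta_\pm$. We compare $\theta_+$ with $\theta_0=1/(1+e^{-\kappa(p-K)})$. For $|\mathrm{Im}\,p|\le2/\kappa$,
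$$|\theta_+|,|\theta_0|\le C\min\{1,e^{\kappa(\mathrm{Re}\,p-K)/4}\},\qquad|\theta_+-\theta_0|\le C\kappa^{-2}.\tag{17}$$
The first bound follows from $|\Lambda^2|\ge c\,D(\mathrm{Re}\,p\mp y_M)^2$. For the second, note that $\epsilon/\Lambda^2=e^{\kappa(p-K)+\beta(p-K)^2}[1+O(e^{-ck})]$ when $|p-K|\le\kappa^{-1/2}$. Elsewhere both functions are within $O(e^{-c\sqrt\kappa})$ of a step.

Take $\tau=\delta-1/k$ in (11). By (17), $e^{\mp\tau P}\theta_\pm=O(e^{-\tau K})$. Commuting $e^{\tau P}$ through $\chi_a$ only shifts its argument by $i\tau$, which preserves its tails. This gives the *separation rule*: an expression in which $\theta_+$ and $\theta_-$ are separated by a bounded number of factors $Y$, $\theta_\pm$, $\chi_a$ is $O^*(\eta)$.

Similarly, with $Y_M=1+1/W_M$, we have $Y-Y_M=-\mathcal W^{-1}\Delta_MW_M^{-1}$. Inserting $e^{\pm\delta P/2}$ gives
$$(Y-Y_M)\theta_+,\quad(Y-Y_M)\theta_0,\quad(1-\mu_M)W_M^{-1}\theta_+\;=\;O(e^{-ck}).\tag{18}$$

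The comparison operator $L_0=Y_M^{-1}-\theta_0$ can be inverted exactly. Let $G$ be analytic and zero-free in $0<\mathrm{Im}\,z<\kappa$, with $\ln|G|$ bounded, $|G|^2=W_M$ on the lower edge and $|G|^2=1/W_M$ on the upper edge. Reflection in the midline gives $G(x+i\kappa)=G(x)/W_M(x)$.

The range of $\theta_0$ is the Hardy class of this strip, and multiplication by $G$ preserves it. Writing $\theta_0u=GF$ converts $L_0u=f$ into $(e^{-\kappa(P-K)}-1)F=\bar GY_Mf$. Hence $L_0$ is regular, with
$$L_0^{\gtrless}=Y_M+Y_MG\,\big(e^{-\kappa(P-K)}-1\big)^{-1}\,\bar GY_M .\tag{19}$$
The two inverses pass on opposite sides of the pole $p=K$. Its residue gives $i(L_0^>-L_0^<)=\kappa^{-1}|u_0\rangle\langle u_0|$, where $u_0=Y_Me^{iKx}G$.

By (17) and (18), $YL_+=Y_ML_0+O(\kappa^{-2})$. So $L_+$ is regular, has a one-dimensional kernel, and $L_+^{\gtrless}=L_0^\gtrless Y_M^{-1}Y+O(\kappa^{-2})$. The form $i(L_+^>-L_+^<)$ is symmetric and of rank one. Since $YY_M^{-1}u_0=u_0+O(e^{-ck})$, it lies within $O(\kappa^{-2})$ of $\kappa^{-1}|u_0\rangle\langle u_0|$. The other channel is the mirror image, built on $W_1$. We conclude that
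$$i(L_\pm^>-L_\pm^<)=\pm|u_\pm\rangle\langle u_\pm|,\qquad\|u_+-e^{i\alpha_a}\kappa^{-1/2}u_0\|_a=O(\kappa^{-2})\tag{20}$$
for every $a$, with suitable phases $\alpha_a$. In particular $c\le\|u_\pm\|_a\le C$.

Put $v_\pm=\theta_\pm u_\pm$, so that $u_\pm=Yv_\pm$. By (17), $v_+$ continues analytically upward, with $|v_+(z)|\le Ce^{-K\,\mathrm{Im}\,z}$ for $\delta/4\le\mathrm{Im}\,z\le3\delta$. Likewise $v_-$ continues downward. As $\kappa\to\infty$, $|G(z_n)|^2$ tends uniformly to $\Omega_M(z_n)$. So (17) and (20) show that $A_n=e^{-iKz_n}v_+(z_n)$ and $A'_m=e^{iK\bar z'_m}v_-(\bar z'_m)$ satisfy, uniformly,
$$\kappa|A_n|^2=\Omega_M(z_n)+o(1),\qquad\kappa|A'_m|^2=\Omega_1(z'_m)+o(1).\tag{21}$$

The two channels are coupled through the identity
$$YL=(YL_+)(YL_-)-Y\theta_+Y\theta_-.\tag{22}$$
The last term is $O^*(\eta)$. By (b), $L$ is regular and its kernel has dimension two. Also $Lu_\pm=-\theta_\mp Y\theta_\pm u_\pm=O^*(\eta)$, so there are exact solutions within $O^*(\eta)$ of $u_\pm$ in $\|\cdot\|_a$.

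Transfer matrices are obtained from the current
$$J_a(u,u')=-i\,\langle u|[L,\chi_a]|u'\rangle,\tag{23}$$
which does not depend on $a$ when $u,u'$ are solutions. By (16) and (20), $u_\pm$ carries current $\pm1$ with respect to $L_\pm$. The separation rule and $Y[L,\chi_a]Y=[\chi_a,Y]-Y[\theta,\chi_a]Y$ then give
$$J_a(u_\pm,u_\pm)=\pm1+O^*(\eta),\qquad J_a(u_+,u_-)=O^*(\eta).$$

A solution $u$ therefore has coordinates $c_n^\pm=\pm J_{nd}(u_\pm,u)$, with $u=c_n^+u_++c_n^-u_-+O^*(\eta)|c_n|$ in $\|\cdot\|_{nd}$. In these coordinates the current has a matrix $Q_n=\sigma_z+O^*(\eta)$. Put $B_n=(\sigma_zQ_n)^{1/2}$, so that $B_n^*\sigma_zB_n=Q_n$. Then $B_{n+1}c_{n+1}=U_nB_nc_n$, with $U_n\in U(1,1)$.

With $h_n=\chi_{nd}-\chi_{(n+1)d}$, definition (23) gives exactly
$$c^+_{n+1}-c_n^+=-i\langle\theta_-u_+|h_nu\rangle,$$
and similarly for $c^-$. Hence $U_n=1+O^*(\eta)$. Define $\rho_n=(U_n)_{12}/(U_n)_{11}$ and $e^{i\varphi_n}=(U_n)_{22}/(U_n)_{11}$, with $\varphi_n$ real and $O^*(\eta)$. Then
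$$\rho_n=-i\langle\theta_-u_+|h_nu_-\rangle+(B_{n+1}-B_n)_{12}+O^*(\eta^2).$$
We sum over $N_1$ columns and move $\theta_-$ through $h=\chi_0-\chi_{N_1d}$. By the separation rule, each of the two commutators costs $O^*(\eta)$. Thus
$$\sum_{n=0}^{N_1-1}\rho_n=-iS+O^*(\eta)+N_1O^*(\eta^2),\qquad S=\langle v_+|Yhv_-\rangle.\tag{24}$$

The $U_n$ are stationary up to the phases of $u_\pm$, and $|\det U_n|=1$. By the Oseledets theorem their exponents are $\pm\gamma d$ for some $\gamma\ge0$, and $\xi=1/\gamma$. It remains to compute $\gamma$.

The $U_n$ are not independent, so we examine how they respond to one amplitude in column $n$. Change it by a small complex number. The difference
$$L'-L=(1+\mathcal W')^{-1}(\mathcal W'-\mathcal W)(1+\mathcal W)^{-1}$$
stays small when multiplied on both sides by $e^{2|x-nd|/\kappa}$. The new channel states solve
$$u'_\pm=u_\pm-L_\pm^>f_\pm,\qquad f_\pm=(L'-L)u'_\pm,$$
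and are given by a Neumann series in $\|\cdot\|_{nd}$.

For $a<nd$ the correction is $O(e^{-|a-nd|/2\kappa})$ in $\|\cdot\|_a$. For $a>nd$, by (20), it equals $\pm iu_\pm\langle u_\pm|f_\pm\rangle$ plus a term of that same size. So $u'_\pm$ is analytic in the amplitude on a disc of fixed radius, and bounded there in all the norms $\|\cdot\|_a$. For real changes it keeps its unit current, because it agrees with $u_\pm$ at $-\infty$. We use this choice of phase whenever amplitudes are varied.

Exact solutions can be continued with the right inverse in (b). By (c), their relative change in $\|\cdot\|_a$ is $O(e^{-|a-nd|/2\kappa})$, and the same holds for the change of $J_a$ on them and on $u_\pm$. Writing $\partial=\partial/\partial V_{nM}$, we obtain
$$\partial\rho_m=-ig_n\rho_m1_{m>n}+O(e^{-c|m-n|/\kappa}),\qquad\partial\varphi_m=O(e^{-c|m-n|/\kappa}),\tag{25}$$
where
$$g_n=\sum_\pm\langle u_\pm|\partial L|u_\pm\rangle=\sum_\pm\int w(x-nd)\,|\mu_M\mathcal W^{-1}v_\pm|^2dx .$$
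By (18) and (20), $c/\kappa\le g_n\le C/\kappa$. By the estimates just given, the derivative of $g_n$ with respect to an amplitude in column $m$ is $O(e^{-c|m-n|/\kappa})$.

Now start the transfer matrices from the vector $(1,\zeta_0)$, with $\zeta_0$ uniform on the unit circle and independent of the disorder. The ratio $\zeta_n$ of the two components stays on the circle and obeys
$$\zeta_{n+1}=e^{i\varphi_n}\frac{\zeta_n+\bar\rho_n}{1+\rho_n\zeta_n}=\zeta_n+\bar\rho_n+i\varphi_n\zeta_n-\rho_n\zeta_n^2+O^*(\eta^2).\tag{26}$$
In one step the logarithm of the modulus of the first component grows by
$$\tfrac12|\rho_n|^2+\mathrm{Re}\,(\rho_n\zeta_n)-\tfrac12\mathrm{Re}\,(\rho_n\zeta_n)^2+O^*(\eta^3).\tag{27}$$
By Jensen's formula in $\zeta_0$, the long-run mean of this increment is $\gamma d$.

Forward scattering removes the oscillating terms, as follows. Let $N=\lceil k^8\rceil$. Let $F$ be a product of at most four factors $\rho_m,\bar\rho_m,\varphi_m,\zeta_m$ that is invariant under the phases of $u_\pm$. Suppose its indices leave a gap of length at least $N/2$, with all $\zeta$'s to the left. Suppose also that to the right the number of $\rho$'s minus the number of $\bar\rho$'s is $\ell\in\{\pm1,2\}$. We claim that
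$$\langle F\rangle=O(e^{-ck^2}).\tag{28}$$

Choose $\lceil k^4\rceil$ top-row sites in the gap, at distances at least $k^3$ from each other and from its ends. Fix all other amplitudes. Each step of (26) has Lipschitz constant $1+O^*(\eta)$, far below $e^{c/\kappa}$. So by (25), the factors on the left vary by only $O(e^{-ck^2})$ with the chosen amplitudes. Up to an error of this size, $F$ is a constant times
$$\prod_n\exp\Big(-i\ell\int^{V_{nM}}g_n\,dV\Big),$$
where each $g_n$ depends only on its own variable. Since $c/\kappa\le g_n\le C/\kappa$, each factor has an average of modulus at most $1-c/\kappa^2$. Independence gives (28).

Iterating (26) over $N$ steps yields
$$\zeta_n=\zeta_{n-N}+\sum_{m=n-N}^{n-1}\big(\bar\rho_m+i\varphi_m\zeta_{n-N}-\rho_m\zeta_{n-N}^2\big)+O^*(\eta^2).$$
Insert this in (27). The terms containing $\zeta$ are $\rho_n\zeta_{n-N}$, $\rho_n\varphi_m\zeta_{n-N}$, $\rho_n\rho_m\zeta^2_{n-N}$ and $\rho_n^2\zeta_{n-N}^2$. Each has a gap on one side of $m$, or between $n-N$ and $n$, to which (28) applies. What remains is
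$$2\gamma d=\Sigma+O^*(\eta^3),\qquad\Sigma=\sum_{|m|\le N}\langle\rho_0\bar\rho_m\rangle.\tag{29}$$
Equation (28) also applies to $\rho_0\bar\rho_m$ with $|m|>N$. Hence, for $N_1$ any power of $k$,
$$\Big\langle\Big|\sum_{n=0}^{N_1-1}\rho_n\Big|^2\Big\rangle=N_1\Sigma+O^*(\eta^2),\tag{30}$$
where the power of $k$ in the error does not depend on $N_1$.

The last step is to evaluate $S$. We insert $Y=1+\mathcal W^{-1}$ and (9) in (24). The term $1$ and the first two terms of (9) contribute $O(N_1e^{-3\delta K})$. For $W_M^{-1}q$, for instance, let $e^{-\delta P/2}$ act on $v_+$ and $e^{5\delta P/2}$ on $hv_-$, and use that $qe^{-2\delta P}$ is bounded. The remaining term is
$$\iint\frac{\overline{v_+(\bar z)}}{W_M(z)}\,Z(z,z')\,\frac{h(z')v_-(z')}{W_1(z')}\,dz\,dz',$$
taken along $\mathrm{Im}\,z=\mathrm{Im}\,z'=-\delta/2$. We push both contours down to $-2\delta$, crossing the poles $\bar z_n$ and $\bar z'_m$. Every contribution with a remaining line integral is $O(N_1e^{-3\delta K})$, so
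$$S=-\eta\sum_{n,m}e^{-iK(x_n+x'_m)}\,r_{nm}\,\bar A_nA'_m\,h(\bar z'_m)+O(N_1e^{-3\delta K}).\tag{31}$$

In the mean square of this sum, consider a cross term between $(n,m)$ and $(n',m')$. If $n\ne n'$, integrate by parts repeatedly in the top-row amplitude of column $\min(n,n')$. Otherwise use the bottom-row amplitude of column $\min(m,m')$. By (7) the phase has derivative at least $cK$. This includes $M=1$, where only $n=m$ and $n'=m'$ occur.

The zeros and all the other factors extend analytically and boundedly to a fixed disc in that amplitude, and the density is smooth with compact support. Each cross term is therefore smaller than any power of $1/k$. By (13) and (21), the diagonal terms give
$$\langle|S|^2\rangle=N_1\,\eta^2\kappa^{-2}\,[\Gamma+o(1)].\tag{32}$$

Take $N_1$ to be a sufficiently high power of $k$. Then the errors in (24) and (30) are negligible, and (29) becomes
$$\frac1\xi=\frac{\Gamma\,e^{-4\delta K}}{2d\,\kappa^2}\,[1+o(1)].\tag{33}$$
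With (2), this is (3) and (4), and statement (i) is proved.

Statement (ii) follows by Kotani's argument [15]. Call an energy good if every nonzero solution has rate $\pm1/\xi$ at each end. By (i) and Fubini's theorem, almost surely the bad energies form a Lebesgue null set.

This set does not depend on $V_{0M}$. Indeed, if $L'$ is obtained by changing that amplitude, then $u'\mapsto u'+L^<(L'-L)u'$ maps solutions of $L'$ to solutions of $L$. The correction decays like $e^{-a/2\kappa}$ as $a\to+\infty$, faster than any nonzero solution can. So the map is bijective and preserves rates at $+\infty$. Using $L^>$ does the same at $-\infty$.

We now use spectral averaging [15]: if $T\ge0$ is bounded, the average of $T^{1/2}1_I(H'+VT)T^{1/2}$ over a bounded density for $V$ has norm at most $C|I|$. Here $T=D(P-y_M)w(X)D(P-y_M)$ is injective. So almost surely the bad set carries no spectral weight.

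Finally, $(1+X^2)^{-1/2}H(1+X^2)^{-1/2}$ is trace class. Hence spectrally almost every energy has a polynomially bounded solution. At a good energy that solution must decay at the rate $1/\xi$ at both ends, which proves (ii).

For (iii), equation (8) gives $c\Lambda^2\le H\le C\Lambda^2$. By the min–max principle for the trace per unit length, $2\pi\mathcal N(\epsilon)$ lies between the lengths of the sets $\{c\Lambda^2>\epsilon\}$ and $\{C\Lambda^2>\epsilon\}$. Both lengths are $2K+O(1/k)$, which is (5).

The dilution required is moderate. For the spacing $d=10$ considered in [6] and a range $s=1$, one has $e^{-\lambda}<10^{-16}$ and $\beta d\simeq2\times4\delta$. The constant $A$ depends neither on the number of rows nor on the law of the amplitudes, because the zeros of a dilute row lie exactly at distance $\pi\sigma^2/d$ from the real axis. It vanishes as $s\to0$, which is consistent with the bounded localization length of $\delta$-impurities [8].

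The difference from [6] has a simple origin. The states of energy $\epsilon$ run at a distance $k\propto\sqrt{\ln(1/\epsilon)}$ outside the strip and oscillate along it with wave number $K$. A nearest-neighbor chain on a grid coarser than the magnetic length cannot represent them. These states also make the number of states per unit length near the Landau level infinite, whereas a density $\epsilon^{-1/3}$ would make it finite.

Our assumptions limit the result in three ways. The amplitudes have one sign, as for a single species of scatterer. With both signs, including the zero-mean case to which the formula of [7] applies, the $W_j$ have real zeros and our proof does not apply. Landau level mixing is neglected, as in [6]. Finally, $M$ is fixed while $\epsilon\to0$, so (3) does not determine the exponent of the plateau transition in a plane filled with impurities.

In summary, a dilute strip of Gaussian impurities of one sign has a localization length that does diverge at the lowest Landau level, in contrast to the case of $\delta$-impurities. The divergence is slower than every power of $1/\epsilon$ and faster than every power of $\ln(1/\epsilon)$. Its exact asymptotic form, including the prefactor, is (3).

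---

[1] S. Koch, R. J. Haug, K. von Klitzing and K. Ploog, Phys. Rev. Lett. **67**, 883 (1991).

[2] K. Slevin and T. Ohtsuki, Phys. Rev. B **80**, 041304 (2009).

[3] G. V. Mil'nikov and I. M. Sokolov, JETP Lett. **48**, 536 (1988).

[4] J.-M. Combes and P. D. Hislop, Commun. Math. Phys. **177**, 603 (1996); W.-M. Wang, J. Funct. Anal. **146**, 1 (1997).

[5] F. Germinet, A. Klein and J. H. Schenker, Ann. Math. **166**, 215 (2007).

[6] M. Hilke, arXiv:cond-mat/9505109.

[7] B. Derrida and E. Gardner, J. Physique **45**, 1283 (1984).

[8] T. C. Dorlas, N. Macris and J. V. Pulé, Commun. Math. Phys. **204**, 367 (1999), arXiv:math-ph/9904035.

[9] J. V. Pulé and M. Scrowston, arXiv:math-ph/9904031.

[10] T. Martin and S. Feng, Phys. Rev. Lett. **64**, 1971 (1990); O. N. Dorokhov, Sov. Phys. JETP **74**, 1071 (1992); M. V. Entin and L. I. Magarill, Pis'ma Zh. Eksp. Teor. Fiz. **100**, 644 (2014).

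[11] V. L. Pokrovskii and I. M. Khalatnikov, Sov. Phys. JETP **13**, 1207 (1961).

[12] L. Pastur and A. Figotin, *Spectra of Random and Almost-Periodic Operators* (Springer, 1992); for dependent variables, V. Chulaevsky and T. Spencer, Commun. Math. Phys. **168**, 455 (1995).

[13] J. I. Hutchinson, Trans. Amer. Math. Soc. **25**, 325 (1923).

[14] Yu. I. Manin, Publ. RIMS **40**, 605 (2004).

[15] S. Kotani, Contemp. Math. **50**, 277 (1986); J.-M. Combes and P. D. Hislop, J. Funct. Anal. **124**, 149 (1994).
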